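\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pa}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary count of equilibria with a given number of unstable directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garcia's formula for the exponential rate of the mean number of equilibria with a fixed number of unstable directions of a random Gaussian ODE on a sphere. Potential theory and large deviation principles are replaced by one pointwise bound on a Vandermonde determinant, which follows from Cauchy's inequality.
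\end{abstract}

\maketitle

\section{Introduction and main result}

Random non-gradient flows $dx/dt=F(x)$ on high-dimensional spheres were introduced by Cugliandolo et al.~\cite{CKLP}. Fyodorov~\cite{Fyo} computed the mean total number of their equilibria. Garcia~\cite{Gar} then sorted the equilibria by stability, as Auffinger, Ben Arous and \v{C}ern\'y~\cite{ABC} had done for gradient flows. Related counts appear in \cite{BFK}, and concentration around the mean is studied in \cite{Kiv}. The purpose of this paper is to prove Garcia's main theorem by elementary means.

We begin with the model. On the sphere $S^{N-1}(\sqrt N)\subset\R^N$, consider the tangent vector field
\[
F(x)=-\lambda(x)x+f(x)+h,\qquad \lambda(x)=\frac1N\langle x,f(x)+h\rangle .
\]
Here $h$ has independent centered Gaussian entries of variance $\sigma^2>0$, and $f$ is a smooth centered Gaussian field, independent of $h$, with
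\begin{equation}\label{eq:cov}
\E[f_i(x)f_j(y)]=\delta_{ij}\Phi_1\Big(\frac{\langle x,y\rangle}{N}\Big)+\frac{x_jy_i}{N}\Phi_2\Big(\frac{\langle x,y\rangle}{N}\Big).
\end{equation}
The smooth functions $\Phi_1,\Phi_2$ satisfy $0<\Phi_1(1)<\Phi_1'(1)$ and $|\Phi_2(1)|\le\Phi_1(1)$. Define $\tau$ and $b>0$ by
\[
\tau=\frac{\Phi_2(1)}{\Phi_1'(1)},\qquad b^2=\frac{\sigma^2+\Phi_1(1)}{\Phi_1'(1)},
\]
and note that $b^2+\tau>0$. Let $\mathcal N_m$ count the zeros of $F$ at which the Jacobian $JF$ has exactly $m$ eigenvalues with non-negative real part.

\begin{theorem}[{\cite[Theorem 1.1]{Gar}}]\label{thm:main}
Let $b<1$ and $-1<\tau<1$. For every fixed $m\ge0$,
\[
\lim_{N\to\infty}\frac1N\log\E\mathcal N_m=\log\frac1b-\frac{(1-b^2)(1+\tau)}{2(b^2+\tau)}.
\]
\end{theorem}

As in \cite{Fyo,Gar}, the Kac--Rice formula reduces the theorem to a question about the eigenvalue $\lambda_{m+1}$ with the $(m+1)$st largest real part of a Gaussian elliptic matrix. Garcia answers it by proving a large deviation principle for this eigenvalue. His argument uses the logarithmic potential of an ellipse, exponential tightness, and an extension to $\tau\ne0$ of the large deviation principle of Ben Arous and Zeitouni~\cite{BZ} for the empirical measure.

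We need only two facts. First, $\lambda_{m+1}$ is superexponentially unlikely to fall short of the right edge of the ellipse. Second, it is real and close to that edge with a probability that is not exponentially small. The first fact follows by integrating a pointwise bound on the Vandermonde determinant. The same bound rules out eigenvalues far from the ellipse, and the second fact then follows by moving a few eigenvalues onto the real axis. We do not use the elliptic law or compute the asymptotics of an expected determinant. The only quoted results are the Kac--Rice formula and the joint density of the eigenvalues. We do not reprove the other results of \cite{Gar}, on diverging $m$ and on prescribed values of the Lagrange multiplier.

Several ingredients have precedents. Bounding a Vandermonde determinant by well-chosen monic polynomials goes back to Fekete and Szeg\H{o}; see \cite[Chapter III]{ST}. Our polynomials are perturbations of the Hermite polynomials attached to the elliptic weight in \cite{DGIL}. Maximum principles were used to confine Coulomb gases by Ameur~\cite{Ame} and Thoma~\cite{Tho}. The absence of outliers for elliptic matrices is known \cite{OR}, and Byun, Lee and Oh~\cite{BLO} found the exact upper tail rate for $\tau\ge0$ and even $N$. Han~\cite{Han} proved a lower tail bound of speed $N^2$ for the spectral radius of i.i.d.\ matrices by a different method. Our proof does not rely on these results.

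{\sc Section}~\ref{sec:vdm} contains the Vandermonde bound, and {\sc Section}~\ref{sec:gee} describes the Gaussian Elliptic Ensemble. The two facts about $\lambda_{m+1}$ are proved in {\sc Section}~\ref{sec:edge}. {\sc Section}~\ref{sec:kr} carries out the Kac--Rice computation, and {\sc Section}~\ref{sec:proof} concludes. Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on $\tau$ and $m$, except that $c$ may also depend on $\epsilon$.

\section{The Vandermonde determinant and the ellipse}\label{sec:vdm}

For $z=x+iy$ and $n\ge1$, set
\[
V(z)=\frac{x^2}{2(1+\tau)}+\frac{y^2}{2(1-\tau)},\qquad
E_\tau=\Big\{z:\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}\le1\Big\},\qquad
d_n(z)=\dist(z,\sqrt n\,E_\tau).
\]
Note that $V(z)\ge|z|^2/4$. Completing the square in $x$ and in $y$ gives
\begin{equation}\label{eq:square}
\re\Big(zu-\frac{\tau u^2}{2}\Big)-V(z)=\frac{|u|^2}{2}-V(z-\bar u-\tau u),\qquad z,u\in\C.
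\end{equation}
Write $\Delta$ for the Vandermonde determinant, and put
\[
D(z_1,\dots,z_n)=|\Delta(z_1,\dots,z_n)|\prod_{i=1}^ne^{-V(z_i)},\qquad M_n=\prod_{l=1}^n(l/e)^{l/2}.
\]

\begin{lemma}\label{lem:vdm}
\begin{enumerate}
\item For all $n\ge2$ and $z_1,\dots,z_n\in\C$,
\[
D(z_1,\dots,z_n)\le n^{Cn}M_n\prod_{i=1}^ne^{-d_n(z_i)^2/8}.
\]
\item Fix $\epsilon>0$ and let $n$ be large. If at most $m$ of the points satisfy $\re z_i>(1+\tau-\epsilon)\sqrt n$, then this bound holds with an extra factor $e^{-cn^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le l<n$, let $g_l$ be holomorphic near the closed unit disk, with $g_l(0)=0$. Let $p_l(z)$ be $l!$ times the coefficient of $u^l$ in
\[
\exp\Big(zu-\frac{\tau u^2}{2}+g_l(u/\sqrt l)\Big).
\]
Then $p_l$ is a monic polynomial of degree $l$. For $|\omega|=1$, the point $\zeta_l(\omega)=\sqrt l\,(\bar\omega+\tau\omega)$ lies in $\sqrt n\,E_\tau$. Hence
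\[
V(z-\zeta_l(\omega))\ge\tfrac18d_n(z)^2+\tfrac18|z-\zeta_l(\omega)|^2 .
\]
Cauchy's inequality on the circle $u=\sqrt l\,\omega$, together with \eqref{eq:square}, now gives
\begin{equation}\label{eq:cauchy}
|p_l(z)|e^{-V(z)}\le a_l\,e^{-d_n(z)^2/8}\,G_l(z),\qquad
G_l(z)=\max_{|\omega|=1}\exp\Big(\re g_l(\omega)-\tfrac18|z-\zeta_l(\omega)|^2\Big),
\end{equation}
where $a_l=l!\,(e/l)^{l/2}\le e\sqrt l\,(l/e)^{l/2}$. The inequality also holds for $l=0$ with $p_0=a_0=G_0=1$. Since the $p_l$ are monic, $\Delta=\det(p_l(z_i))$. Expanding this determinant into its $n!$ terms, we get
\begin{equation}\label{eq:leibniz}
D(z_1,\dots,z_n)\le n^{Cn}M_n\prod_{i=1}^ne^{-d_n(z_i)^2/8}\cdot\max_{\pi\in S_n}\prod_{l=0}^{n-1}G_l(z_{\pi(l+1)}).
\end{equation}
If $g_l=0$, then $G_l\le1$. This proves (1).

For (2), choose $\delta\in(0,1/4)$ with $(1+\tau)\sqrt{1-\delta}\,(1-2\delta)\ge1+\tau-\epsilon/2$, and let $\eta=\delta\epsilon^2/64$. Keep $g_l=0$ for $l<(1-\delta)n$. For the remaining $\lfloor\delta n\rfloor$ values of $l$, take
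\[
g_l(\omega)=\frac{\eta n\,\omega}{1-(1-\delta)\omega},\qquad\text{so that}\qquad
\re g_l(\omega)=\eta n\,\frac{\re\omega-(1-\delta)}{|1-(1-\delta)\omega|^2}\quad\text{for }|\omega|=1.
\]
On the unit circle $|g_l|\le\eta n/\delta=\epsilon^2n/64$, so $G_l\le e^{\epsilon^2n/64}$ everywhere. Now suppose that $\re z\le(1+\tau-\epsilon)\sqrt n$.
\begin{itemize}
\item If $\re\omega\le1-2\delta$, then $\re g_l(\omega)\le-\eta\delta n/4$.
\item If $\re\omega>1-2\delta$, then $\re\zeta_l(\omega)\ge(1+\tau-\epsilon/2)\sqrt n$, so $\frac18|z-\zeta_l(\omega)|^2\ge\epsilon^2n/32$.
\end{itemize}
In both cases the exponent in $G_l(z)$ is at most $-\eta\delta n/4$. Thus each product of the $G_l$ in \eqref{eq:leibniz} is at most
\[
\exp\Big(-(\lfloor\delta n\rfloor-m)\frac{\eta\delta n}{4}+\frac{m\epsilon^2n}{64}\Big)\le e^{-cn^2}.\qedhere
\]
\end{proof}

\section{On the Gaussian Elliptic Ensemble}\label{sec:gee}

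Under $\Pa_n$, let $X$ be a real centered Gaussian $n\times n$ matrix with
\[
\E_n[X_{ij}X_{kl}]=\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}.
\]
We do not divide by $\sqrt n$, which makes different dimensions easy to compare. Let $\Lambda=\{\lambda_1,\dots,\lambda_n\}$ be the spectrum of $X$, listed by decreasing real part, and let $\chi(z)=\det(zI-X)$. Almost surely the eigenvalues are simple, and only conjugate ones share a real part.

Let $\Omega_n$ be the space of $n$-point subsets of $\C$ that are invariant under conjugation. On the sets with $r$ real points $t_i$ and $q$ pairs $x_j\pm iy_j$, $y_j>0$, let $\nu_n$ be the image of the measure
\[
\frac1{r!\,q!}\prod_{i=1}^rdt_i\prod_{j=1}^q2\,dx_j\,dy_j .
\]
By Lehmann and Sommers~\cite{LS} and Edelman~\cite{Ede}, the law of $\Lambda$ is $K_n^{-1}W(\Lambda)\,\nu_n(d\Lambda)$, where
\begin{gather*}
W(\Lambda)=|\Delta(\Lambda)|\prod_{z\in\Lambda}w(z),\qquad
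w(x+iy)^2=e^{(y^2-x^2)/(1+\tau)}\erfc\Big(\sqrt{\tfrac{2}{1-\tau^2}}\,|y|\Big),\\
K_n=\prod_{l=1}^n\sqrt{1+\tau}\;2^{l/2}\,\Gamma(l/2).
\end{gather*}
See \cite[Section 2]{FN} for this normalization. The formula is derived there from the case $\tau=0$ by scaling and tilting by a function of $\operatorname{Tr}X^2$, and that derivation does not depend on the sign of $\tau$.

We record four immediate consequences. Since $\erfc(s)\le e^{-s^2}$ for $s\ge0$,
\begin{equation}\label{eq:w}
w\le e^{-V}\text{ on }\C,\qquad w=e^{-V}\text{ on }\R,\qquad\text{and hence}\qquad W\le D.
\end{equation}
By Stirling's formula, $K_l/K_{l-1}=(l/e)^{l/2}e^{O(\log(l+1))}$. So for large $n$ and $1\le k\le2\sqrt n$,
\begin{equation}\label{eq:K}
K_n=M_ne^{O(n\log n)},\qquad (K_{n+k}/K_n)^{1/k}=(n/e)^{n/2}e^{O(\sqrt n\log n)}.
\end{equation}
For $n\le n'\le2n$, the integrals of $e^{-d_{n'}^2/8}$ over $\R$ and over $\C$ are at most $Cn$. Hence, for $n\ge2$,
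\begin{equation}\label{eq:vol}
\int\prod_{z\in\Lambda}e^{-d_{n'}(z)^2/8}\,\nu_n(d\Lambda)\le n^{Cn}.
\end{equation}
Finally, splitting $\Lambda$ in all possible ways into $R\in\Omega_{n-k}$ and $T\in\Omega_k$ turns $\nu_n$ into $\nu_{n-k}\otimes\nu_k$. We also have $W(R\cup T)=W(R)W(T)\prod_{z\in T,\,r\in R}|z-r|$. Therefore, for every measurable $\varphi\ge0$,
\begin{equation}\label{eq:insert}
\E_n\sum_{T\subset\Lambda,\ T\in\Omega_k}\varphi(\Lambda\setminus T,T)
=\frac{K_{n-k}}{K_n}\int W(T)\,\E_{n-k}\Big[\varphi(\Lambda,T)\prod_{z\in T}|\chi(z)|\Big]\,\nu_k(dT).
\end{equation}

\section{Two estimates for $\lambda_{m+1}$}\label{sec:edge}

\begin{theorem}\label{thm:edge}
Fix $m\ge0$ and $0<\epsilon<1$. For all large $N$,
\begin{align}
\Pa_N\big(\re\lambda_{m+1}\le(1+\tau-\epsilon)\sqrt N\big)&\le e^{-cN^2},\label{eq:left}\\
\Pa_N\big(\lambda_{m+1}\in\R,\ 0\le\lambda_{m+1}\le(1+\tau+5\epsilon)\sqrt N\big)&\ge e^{-C\epsilon N}.\label{eq:real}
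\end{align}
\end{theorem}

For \eqref{eq:real} we first exclude outliers. The loss $n^{Cn}$ in {\sc Lemma}~\ref{lem:vdm} is too large to detect a single one, so we spread this loss over $\sqrt n$ copies of the outlier.

\begin{lemma}\label{lem:out}
For every $\epsilon>0$, we have $\Pa_N\big(\max_jd_N(\lambda_j)\ge\epsilon\sqrt N\big)\to0$.
\end{lemma}

\begin{proof}
Let $n$ be large, $k=\lceil\sqrt n\,\rceil$, $z\in\C$ and $\Lambda\in\Omega_n$. Apply the maximum principle to the polynomial $u\mapsto\prod_{j=1}^k\chi(z+ue^{2\pi ij/k})$. It gives a $u$ with $|u|=1$ for which the points $z_j=z+ue^{2\pi ij/k}$ satisfy
\[
\prod_{j=1}^k|\chi(z_j)|\ge|\chi(z)|^k .
\]
These points form a regular polygon centered at $z$, so $|\Delta(z_1,\dots,z_k)|=k^{k/2}\ge1$. Since $V$ is quadratic, $\sum_jV(z_j)\le kV(z)+Ck$. Moreover $d_{n+k}(z_j)\ge d_n(z)-3$, whence $d_{n+k}(z_j)^2\ge\frac12d_n(z)^2-9$. Set $Y(z)=|\chi(z)|e^{-V(z)}$. By \eqref{eq:w} and part (1) of {\sc Lemma}~\ref{lem:vdm} for $n+k$ points,
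\[
W(\Lambda)\,Y(z)^k\le e^{Ck}D(\lambda_1,\dots,\lambda_n,z_1,\dots,z_k)
\le n^{Cn}M_{n+k}\,e^{-kd_n(z)^2/16}\prod_{j=1}^ne^{-d_{n+k}(\lambda_j)^2/8}.
\]
Integrate against $K_n^{-1}\nu_n$, take $k$th roots, and use \eqref{eq:K} and \eqref{eq:vol}. Uniformly in $z$, we obtain
\begin{equation}\label{eq:moment}
\E_nY(z)\le\big(\E_nY(z)^2\big)^{1/2}\le\big(\E_nY(z)^k\big)^{1/k}\le(n/e)^{n/2}\,e^{C\sqrt n\log n-d_n(z)^2/16}.
\end{equation}

Let $U=\{d_N\ge\epsilon\sqrt N\}$. Count the real eigenvalues and the conjugate pairs in $U$ by \eqref{eq:insert}, with sets $T$ of one and two points. This bounds the probability in the lemma by
\[
\frac{K_{N-1}}{K_N}\int_{U\cap\R}\E_{N-1}Y(x)\,dx+\frac{K_{N-2}}{K_N}\int_{U\cap\{y>0\}}4y\,\E_{N-2}Y(x+iy)^2\,dx\,dy .
\]
By \eqref{eq:K}, \eqref{eq:moment} and $d_{N-2}\ge d_{N-1}\ge d_N$, this is at most
\[
e^{C\sqrt N\log N}\Big(\int_{U\cap\R}e^{-d_N^2/16}\,dx+\int_U|y|\,e^{-d_N^2/8}\,dx\,dy\Big)\le e^{-cN}.\qedhere
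\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
On the event in \eqref{eq:left}, part (2) of {\sc Lemma}~\ref{lem:vdm} applies to $\Lambda$. By \eqref{eq:w}, \eqref{eq:K} and \eqref{eq:vol}, the probability of that event is at most $N^{CN}e^{-cN^2}$. This proves \eqref{eq:left}.

We turn to \eqref{eq:real}. Set
\[
k=2m+2,\qquad \rho=(1+\tau)\sqrt N,\qquad s=\epsilon\sqrt N,\qquad B=\{|z-\rho|\le s\},\qquad H=\{\re z\le\rho+s\}.
\]
The point $1+\tau$ is the unique rightmost point of the compact set $E_\tau$. So there is a $\delta\in(0,\epsilon)$, independent of $N$, such that $d_N(z)<\delta\sqrt N$ and $\re z>(1+\tau-\delta)\sqrt N$ together imply $z\in B$. Apply {\sc Lemma}~\ref{lem:out} and \eqref{eq:left} with $\delta$ in place of $\epsilon$ and $k-1$ in place of $m$. With probability at least $1/2$, we have $\Lambda\subset H$ and $B$ contains at least $k$ eigenvalues. Since $k$ is even, $k$ of these can be chosen to form an element of $\Omega_k$. Thus \eqref{eq:insert} gives
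\[
\frac12\le\int_{\{T\subset B\}}Q(T)\,\nu_k(dT),\qquad\text{where}\quad
Q(T)=\frac{K_{N-k}}{K_N}\,W(T)\,\E_{N-k}\Big[\prod_{z\in T}|\chi(z)|\,;\ \Lambda\subset H\Big].
\]
As $\nu_k(T\subset B)\le N^C$, some $T\subset B$ satisfies $Q(T)\ge N^{-C}$. Fix this $T$.

We now move $T$ onto the real axis. Let $\mathcal S\subset\Omega_k$ consist of the sets $S=\{t_1,\dots,t_k\}$ with $t_j\in\rho+4s+[2j,2j+1]$, so that $\nu_k(\mathcal S)=1$. For $z=x+iy\in B$, $r\in H$ and real $t\ge\rho+4s$, we have
\[
|z-r|\,|\bar z-r|\le|x-r|^2+y^2\le|t-r|^2.
\]
The first inequality is the arithmetic--geometric mean inequality. The second holds because
\[
|t-r|^2-|x-r|^2=(t-x)(t+x-2\re r)\ge3s^2\ge y^2.
\]
Hence, if $\Lambda\subset H$, then $\prod_{z\in T}|\chi(z)|\le|\chi(t_j)|^k$ for each $j$, and so
\[
\prod_{z\in T}|\chi(z)|\le\prod_{t\in S}|\chi(t)|,\qquad S\in\mathcal S .
\]
For large $N$, both $S$ and $T$ lie within distance $5s$ of $\rho$, where $|V-V(\rho)|\le C\epsilon N$. Also $|\Delta(S)|\ge1$ and $|\Delta(T)|\le N^C$. By \eqref{eq:w}, $W(S)\ge N^{-C}e^{-C\epsilon N}W(T)$. Therefore $Q(S)\ge e^{-C\epsilon N}$ for all $S\in\mathcal S$ once $N$ is large.

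By \eqref{eq:insert} again, $\int_{\mathcal S}Q\,d\nu_k$ is the $\Pa_N$-probability that $\Lambda$ consists of a set $S\in\mathcal S$ and $N-k$ points of $H$, since such a decomposition is unique. On that event $\lambda_{m+1}\in S\subset[\rho,\rho+5s]$. This proves \eqref{eq:real}.
\end{proof}

\section{Expected number of equilibria and the Gaussian Elliptic Ensemble}\label{sec:kr}

The next identity is due to Garcia~\cite[Section 5]{Gar}, who built on \cite{ABC,Fyo}. We include its proof.

\begin{theorem}\label{thm:kr}
Let $N\ge m+2$ and $\theta=\dfrac{1-b^2}{2(b^2+\tau)(1+\tau)}$. Then
\[
\E\mathcal N_m=2\sqrt{\frac{1+\tau}{b^2+\tau}}\;b^{1-N}\,\E_N\big[e^{-\theta\lambda_{m+1}^2}\,;\ \lambda_{m+1}\in\R\big].
\]
\end{theorem}

\begin{proof}
We use the Kac--Rice formula \cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW} in the following form. Let $G$ be a smooth Gaussian field from an open subset of $\R^d$ to $\R^d$, such that each $G(x)$ has a density $p_{G(x)}$. Then for every Borel function $\psi\ge0$,
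\[
\E\sum_{x:\,G(x)=0}\psi(JG(x))=\int\E\big[\,|\det JG(x)|\,\psi(JG(x))\,\big|\,G(x)=0\big]\,p_{G(x)}(0)\,dx .
\]
(The case of bounded continuous $\psi$ suffices, since both sides are integrals of $\psi$ against a measure.) We apply this in charts, with $\psi=i_m$, the indicator that a matrix has exactly $m$ eigenvalues with non-negative real part.

By \eqref{eq:cov}, the fields $x\mapsto O^{T}F(Ox)$ and $F$ have the same law for every orthogonal matrix $O$. So the Kac--Rice density is constant on the sphere, and we evaluate it at $\n=(0,\dots,0,\sqrt N)$. We use the coordinates $x_1,\dots,x_{N-1}$, which are orthonormal at $\n$. In these coordinates,
\[
F(\n)=(f_i(\n)+h_i)_{i<N},\qquad
JF(\n)=(\partial_jf_i(\n))_{i,j<N}-\frac{f_N(\n)+h_N}{\sqrt N}\,I.
\]
Differentiating \eqref{eq:cov} shows that, at $\n$, for $i,j,k,l<N$ and $a\le N$,
\[
\E[\partial_jf_i\,\partial_lf_k]=\frac{\Phi_1'(1)}{N}(\delta_{ik}\delta_{jl}+\tau\delta_{il}\delta_{jk}),\qquad
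\E[\partial_jf_i\,f_a]=0 .
\]
The coordinates of $f(\n)+h$ are independent. The first $N-1$ have variance $b^2\Phi_1'(1)$, and the last has variance $(b^2+\tau)\Phi_1'(1)$. Thus $JF(\n)$ is independent of $F(\n)$ and has the law of $\sqrt{\Phi_1'(1)/N}\,(X-ZI)$. Here $X$ has law $\Pa_{N-1}$, and $Z$ is an independent centered Gaussian of variance $b^2+\tau$. The sphere has volume $2\pi^{N/2}N^{(N-1)/2}/\Gamma(N/2)$, so
\begin{align*}
\E\mathcal N_m&=\frac{2\pi^{N/2}}{\Gamma(N/2)}\,(2\pi b^2)^{-(N-1)/2}\,\E\big[\,|\chi(Z)|\,i_m(X-ZI)\big]\\
&=2\sqrt{\frac{1+\tau}{b^2+\tau}}\;b^{1-N}\,\frac{K_{N-1}}{K_N}\int_\R e^{-\theta t^2}w(t)\,\E_{N-1}\big[\,|\chi(t)|\,i_m(X-tI)\big]\,dt .
\end{align*}
In the last line we used $e^{-t^2/(2(b^2+\tau))}=e^{-\theta t^2}w(t)$. Now apply \eqref{eq:insert} with $k=1$. A real eigenvalue has exactly $m$ other eigenvalues to its right precisely when it is $\lambda_{m+1}$, and the result follows.
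\end{proof}

\section{Proof of the main result}\label{sec:proof}

Since $b<1$, we have $\theta>0$. Fix $0<\epsilon<\min(1,1+\tau)$. For large $N$, {\sc Theorem}~\ref{thm:edge} gives
\[
e^{-\theta(1+\tau+5\epsilon)^2N-C\epsilon N}
\le\E_N\big[e^{-\theta\lambda_{m+1}^2}\,;\ \lambda_{m+1}\in\R\big]
\le e^{-\theta(1+\tau-\epsilon)^2N}+e^{-cN^2}.
\]
Insert this into {\sc Theorem}~\ref{thm:kr}, and let $N\to\infty$ and then $\epsilon\to0$. As $C$ does not depend on $\epsilon$,
\[
\lim_{N\to\infty}\frac1N\log\E\mathcal N_m=\log\frac1b-\theta(1+\tau)^2=\log\frac1b-\frac{(1-b^2)(1+\tau)}{2(b^2+\tau)}.
\]
This proves {\sc Theorem}~\ref{thm:main}.\qed

\end{document}
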